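\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}[1]{\underline{#1}}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}

\title{Birecurrent sets and traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Dolce, Perrin, Restivo, Reutenauer and Rindone states that the
completely reducible sets of words are those which are linear combinations of
birecurrent sets. We give a short and elementary proof. It rests on a formula
expressing membership in a birecurrent set by counting fixed points in its
minimal automaton.
\end{abstract}

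\tableofcontents

\section{Introduction}

Call a set of words birecurrent when its minimal automaton and that of its
reversal are both finite and strongly connected. Call it completely reducible
when the minimal linear representation of its characteristic series is a
direct sum of irreducible ones.

Reutenauer \cite{Reutenauer1981} proved that the submonoid generated by a
recognizable bifix code is completely reducible, and Perrin \cite{Perrin2013}
extended this to all birecurrent sets. Dolce, Perrin, Restivo, Reutenauer and
Rindone \cite[Theorem 4.3.4]{DPRRR} then showed that a set is completely
reducible exactly when its characteristic series is a $\Q$-linear combination
of characteristic series of birecurrent sets.

Most of the work in that theorem lies in the complete reducibility of
birecurrent sets. The proofs in \cite{Perrin2013} and \cite{DPRRR} describe
the $0$-minimal ideal of the transition monoid through Green's relations,
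apply Maschke's theorem to a group in this ideal, and lift the conclusion to
the whole representation by a theorem on condensed modules. In \cite{DPRRR}
the argument also passes through a criterion on the eventual kernel.

We replace all these steps by one identity (Theorem~\ref{thTrace}). If $S$ is
birecurrent, and $\fix(w)$ is the number of states of its minimal automaton
fixed by $w$, then
\[
(\ch S,w)=c_1\fix(wz_1)+\cdots+c_r\fix(wz_r)
\]
for suitable words $z_k$ and rational numbers $c_k$. The right side is
completely reducible because a trace sees only the diagonal blocks of a block
triangular matrix. The only result we quote, beyond linear algebra, is the
textbook lemma on sums of irreducible modules.

We know of no earlier statement of this identity, but several ingredients are
borrowed. Berstel and Reutenauer \cite{BR1990} used traces to prove that
recognizable cyclic sets are completely reducible (see also
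\cite{Perrin2013}), so that the cyclic and the birecurrent cases now have a
common explanation. Words of minimal rank are a classical tool for codes
\cite{BPR}, and they are used for birecurrent sets in \cite{Perrin2013} and
\cite[Theorem 3.2.1]{DPRRR}. The scalar product in our proof is the trace form
familiar from finite groups. For the other implication we give a shortened
form of the argument of \cite[Propositions 4.3.1 and 4.3.2]{DPRRR}.

Section~\ref{secPrelim} fixes the notation. In Section~\ref{secBirec} we prove
the identity. In Section~\ref{secCR} we deduce the characterization
(Theorem~\ref{thMain}). We close with two examples, not needed for the proof,
which answer a question of \cite{DPRRR} on integer coefficients.

\section{Preliminaries}\label{secPrelim}

The material of this section is standard; see \cite{BPR,BR2011}.

\subsection{Words and automata}

Throughout, $A$ is a finite alphabet and $\varepsilon$ is the empty word. For
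$S\subset A^*$ and $u\in A^*$, put $u^{-1}S=\{w\mid uw\in S\}$ and
$Su^{-1}=\{w\mid wu\in S\}$.

Automata $\A=(Q,i,T)$ are finite and deterministic, and the action
$q\mapsto q\cdot w$ of a word on $Q$ may be partial. In the \emph{minimal
automaton} of a nonempty recognizable set $S$, the states are the nonempty
sets $u^{-1}S$, the initial state is $S$, and $(u^{-1}S)\cdot w=(uw)^{-1}S$
when this set is nonempty.

The \emph{rank} of a word $w$ is the number of elements of $Q\cdot w$. It is
at most the rank of any factor of $w$. We write $\fix_\A(w)$ for the number of
states $q$ with $q\cdot w=q$. This is the trace of the $0,1$-matrix
$\mu_\A(w)$ of the action of $w$. In particular
$\fix_\A(uv)=\fix_\A(vu)$.

\subsection{Formal series}

A \emph{series} is a map $\sigma\colon w\mapsto(\sigma,w)$ from $A^*$ to $\Q$.
The characteristic series of a set $S$ is written $\ch S$. Words act on series
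by $(\sigma\cdot u,w)=(\sigma,uw)$, and the \emph{syntactic space} $V_\sigma$
is the span of the series $\sigma\cdot u$.

A finite-dimensional space on which $A^*$ acts linearly is \emph{irreducible}
if it is nonzero and has no invariant subspace other than $0$ and itself. It
is \emph{completely reducible} if it is a direct sum of irreducible invariant
subspaces. We use the following lemma \cite[Chapter XVII, \S2]{Lang}:
\emph{in a finite sum, direct or not, of irreducible invariant subspaces,
every invariant subspace is completely reducible and has an invariant
complement.}

A series $\sigma$ is \emph{completely reducible} if $V_\sigma$ is
finite-dimensional and completely reducible. A set $S$ is so if $\ch S$ is.

A triple $(\lambda,\mu,\gamma)$, made of a row vector, a morphism
$\mu\colon A^*\to\Q^{n\times n}$ and a column vector, \emph{recognizes} the
series $w\mapsto\lambda\mu(w)\gamma$. We call $\mu$, or the triple,
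\emph{irreducible} if the space of row vectors is. The space of column vectors
is then irreducible too, as one sees by taking annihilators.

\begin{proposition}\label{propStandard}
A series is completely reducible if and only if it is a linear combination of
series recognized by irreducible triples $(\lambda,\mu,\gamma)$. If it takes
finitely many values, the monoids $\mu(A^*)$ can be chosen finite.
\end{proposition}

\begin{proof}
Fix $\gamma$ and an irreducible $\mu$. The linear map sending $\lambda$ to the
series $w\mapsto\lambda\mu(w)\gamma$ commutes with the action of words, so its
image is zero or irreducible. A linear combination $\sigma$ of such series
therefore lies, together with $V_\sigma$, in a finite sum of irreducible
spaces. By the lemma it is completely reducible.

Conversely, let $V_\sigma=\bigoplus V_k$ with each $V_k$ irreducible, and
write $\sigma=\sum\sigma_k$ accordingly. Since
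$(\sigma_k,w)=(\sigma_k\cdot w,\varepsilon)$, the action on $V_k$ gives an
irreducible triple recognizing $\sigma_k$. As $V_\sigma$ has finite dimension,
its elements are determined by their values on some finite set of words. So if
$\sigma$ takes finitely many values, the invariant spanning set
$\{\sigma\cdot u\mid u\in A^*\}$ is finite, and words induce only finitely many
endomorphisms of $V_\sigma$.
\end{proof}

\section{Birecurrent sets}\label{secBirec}

In this section we restate birecurrence in terms of residuals and prove the
trace formula.

\subsection{Residuals}

A nonempty recognizable set $S$ is \emph{birecurrent} if the minimal automata
of $S$ and of its reversal are strongly connected. A minimal automaton is
strongly connected exactly when every state leads back to the initial one.
Birecurrence thus amounts to the following two conditions on all words $u$.
\begin{itemize}
\item[(L)] If $u^{-1}S\ne\emptyset$, then $(uv)^{-1}S=S$ for some word $v$.
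\item[(R)] If $Su^{-1}\ne\emptyset$, then $S(vu)^{-1}=S$ for some word $v$.
\end{itemize}

\subsection{A trace formula}

The next statement is the heart of the proof.

\begin{theorem}\label{thTrace}
Let $S$ be a birecurrent set with minimal automaton $\A=(Q,i,T)$. There are
words $z_1,\ldots,z_r$ and rational numbers $c_1,\ldots,c_r$ such that, for
every word $w$,
\[
(\ch S,w)=\sum_{k=1}^r c_k\fix_\A(wz_k).
\]
\end{theorem}

\begin{proof}
Let $y$ be a word of least nonzero rank $d$. Since $y$ labels a path and $\A$
is strongly connected, $syt\in S$ for some words $s,t$. By (R), some word
$x=vyt$ satisfies $Sx^{-1}=S$. Its rank is nonzero and at most $d$, so the set
$I=Q\cdot x$ has $d$ elements. Choose $j\in I$ and a word $u$ with
$j\cdot u=i$.

For any word $w$, the set $I\cdot uwx=Q\cdot xuwx$ is contained in $I$. By
minimality of $d$, it is empty or equal to $I$. Hence the $I\times I$ matrix
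$P_w$ of the action of $uwx$ on $I$ is zero or a permutation matrix. In both
cases its transpose is one of its positive powers:
\begin{equation}\label{eqTranspose}
P_w^{\top}=P_w^{\,n},\qquad\text{where } n=2\,(d!)-1 .
\end{equation}

Now $w\in S$ if and only if $wx\in S$, that is, $j\cdot uwx\in T$. Thus
\[
(\ch S,w)=\sum_{q\in I\cap T}(P_w)_{j,q}
\]
is a linear function of $P_w$. Let $E$ be the $\Q$-span of the matrices $P_w$.
The scalar product $\tr(XY^{\top})=\sum_{p,q}X_{p,q}Y_{p,q}$ is positive
definite, so every linear form on $E$ is $X\mapsto\tr(XY^{\top})$ for some
$Y\in E$. Take the matrix $Y=\sum_kc_kP_{w_k}$ representing the form above.
By \eqref{eqTranspose},
\[
(\ch S,w)=\sum_k c_k\tr(P_wP_{w_k}^{\,n}).
\]
The $k$th trace counts the states of $I$ fixed by $uwx(uw_kx)^n$. This word
ends with $x$, so it fixes no state outside $I$. The trace is therefore
$\fix_\A(wz_k)$ with $z_k=x(uw_kx)^nu$.
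\end{proof}

We illustrate the formula on two sets considered in \cite{DPRRR}.

\begin{example}
The minimal automaton of $S=\{a,ba\}^*$ has the transitions $1\cdot a=1$,
$1\cdot b=2$ and $2\cdot a=1$, with $i=1$ and $T=\{1\}$. One can take $x=ba$,
and $(\ch S,w)=\fix_\A(wba)$.
\end{example}

\begin{example}
Let $Q=\{1,2,3,4\}$, $i=1$ and $T=\{1,2\}$. Let $a$ act as the cycle
$(1\,2\,3\,4)$, and let $b$ send $1,2$ to $3$ and $3,4$ to $1$. One can take
$x=b^2$ and $I=\{1,3\}$. The word $wb^2$ fixes the two states of $I$ when $w$
is accepted and exchanges them otherwise. Hence
$(\ch S,w)=\frac12\fix_\A(wb^2)$.
\end{example}

\section{Complete reducibility}\label{secCR}

Two short propositions now lead to the characterization.

\subsection{Traces}

The first one is the observation on traces used for cyclic sets in
\cite{BR1990,Perrin2013}, with an extra factor $z$.

\begin{proposition}\label{propTrace}
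For any automaton $\A$ and any word $z$, the series $w\mapsto\fix_\A(wz)$ is
completely reducible.
\end{proposition}

\begin{proof}
In a basis adapted to a maximal chain of invariant subspaces, $\mu_\A$ is
block triangular, with irreducible diagonal blocks $\mu_1,\ldots,\mu_m$. Hence
\[
\fix_\A(wz)=\tr\mu_\A(wz)=\sum_{k=1}^m\tr\bigl(\mu_k(w)\mu_k(z)\bigr).
\]
Each diagonal entry of $\mu_k(w)\mu_k(z)$ has the form $\lambda\mu_k(w)\gamma$
with $\lambda$ and $\gamma$ independent of $w$. So
Proposition~\ref{propStandard} applies.
\end{proof}

\subsection{The characterization}

The second one produces birecurrent sets from an irreducible representation.
As in \cite{DPRRR}, we use minimal orbits.

\begin{proposition}\label{propOrbit}
A series recognized by an irreducible triple $(\lambda,\mu,\gamma)$ with
$M=\mu(A^*)$ finite is a $\Q$-linear combination of characteristic series of
birecurrent sets.
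\end{proposition}

\begin{proof}
Among the orbits $\ell M$ of nonzero row vectors, let $U$ be one with the
fewest elements. By irreducibility, $U$ spans the space of rows. By
minimality, every nonzero element of $U$ has orbit $U$. Choose in the same way
an orbit $U'$ spanning the space of columns. Since $\lambda\mu(w)\gamma$ is
bilinear in $\lambda$ and $\gamma$, we may assume that $\lambda\in U$ and
$\gamma\in U'$.

The series is the finite sum $\sum\alpha\ch{S_\alpha}$ over its nonzero values
$\alpha$, where $S_\alpha=\{w\mid\lambda\mu(w)\gamma=\alpha\}$. Each
$S_\alpha$ is recognizable because $M$ is finite. If
$u^{-1}S_\alpha\ne\emptyset$, then $\lambda\mu(u)$ is a nonzero element of
$U$. So $\lambda\mu(uv)=\lambda$ for some $v$, which gives
$(uv)^{-1}S_\alpha=S_\alpha$. This is (L), and (R) follows in the same way
from $\gamma\in U'$.
\end{proof}

We can now prove the result of \cite{DPRRR}. The equivalence of (i) and (ii)
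is their Proposition 4.3.3, and the last sentence is their Theorem 4.3.4.

\begin{theorem}\label{thMain}
For a series $\sigma$ taking finitely many values, the following conditions
are equivalent.
\begin{enumerate}
\item[\rm(i)] $\sigma$ is completely reducible.
\item[\rm(ii)] $\sigma$ is a $\Q$-linear combination of characteristic series
of birecurrent sets.
\item[\rm(iii)] $\sigma$ is a $\Q$-linear combination of series
$w\mapsto\fix_\A(wz)$, where $\A$ ranges over automata and $z$ over words.
\end{enumerate}
In particular, a set $S\subset A^*$ is completely reducible exactly when
$\ch S$ lies in the $\Q$-span of the characteristic series of birecurrent
sets.
\end{theorem}

\begin{proof}
Propositions~\ref{propStandard} and~\ref{propOrbit} show that (i) implies
(ii). Theorem~\ref{thTrace} shows that (ii) implies (iii). Finally, (iii)
implies (i) by Proposition~\ref{propTrace}, since completely reducible series
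form a vector space by Proposition~\ref{propStandard}.
\end{proof}

The three propositions hold over any field, and the identity of
Theorem~\ref{thTrace} has rational coefficients. The same proof thus works
with any field of characteristic zero in place of $\Q$.

\subsection{Integer coefficients}

Section 4.3 of \cite{DPRRR} ends with a set $X$ which is conjectured there not
to be a $\Z$-linear combination of birecurrent sets. We show that $X$ is such
a combination, and then that a closely related set is not.

\begin{example}\label{exCover}
Let $a_k$ be $a$, $b$ or $c$ according as $k\equiv1$, $2$ or $3\pmod 3$. For
$n\in\{3,6\}$, consider the strongly connected graph $G_n$ on $\Z/n\Z$ with
the transitions $k\cdot a_k=(k+1)\cdot a_k=k$. Let $X_p$ be the set of labels
of paths from $p$ to $1$ in $G_3$. The set of \cite{DPRRR} is $X=X_1$.

Let $B_{p,k}$ be the set of labels of paths from $p$ to $\{k,k+1\}$ in $G_6$.
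It satisfies (L) because $G_6$ is deterministic and strongly connected. It
satisfies (R) because
\[
B_{p,k}\,a_k^{-1}=B_{p,k},\qquad
B_{p,k}\,a_{k+1}^{-1}=B_{p,k+1},\qquad
B_{p,k}\,a_{k+2}^{-1}=\emptyset .
\]
Reduction modulo $3$ is a label-preserving bijection from the paths of $G_6$
leaving $p$ onto the paths of $G_3$ leaving $p$. So $X_p$ is the set of labels
of paths from $p$ to $\{1,4\}$ in $G_6$, and
\[
\ch{X_p}=\ch{B_{p,1}}-\ch{B_{p,2}}+\ch{B_{p,3}} .
\]
Taking $p=1$ disproves the conjecture.
\end{example}

\begin{example}
Let $Y$ be the set of words which end with $a$ and label a path of $G_3$. A
nonempty word labelling a path of $G_3$ labels exactly two, and these end in
$1$ precisely when its last letter is $a$. Writing $e$ for the characteristic
series of the birecurrent set $\{\varepsilon\}$, we get
\[
\ch Y=\tfrac12\bigl(\ch{X_1}+\ch{X_2}+\ch{X_3}\bigr)-\tfrac12e .
\]
By Example~\ref{exCover} and Theorem~\ref{thMain}, $Y$ is completely
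reducible.

The coefficient $-\frac12$ of $e$ is the same in every decomposition of
$\ch Y$ into birecurrent sets. Otherwise $e$ would be a linear combination of
series $\ch B$ with $B\ne\{\varepsilon\}$ birecurrent. Let $V$ be the sum of
their syntactic spaces. It is a sum of irreducible spaces, so the invariant
line $\Q e$ has an invariant complement $W$ in $V$. For every nonempty word
$u$ we have $e\cdot u=0$, and hence $V\cdot u\subset W$. Each $B$ contains a
nonempty word $u$, so (L) gives $\ch B=\ch B\cdot uv\in W$ for some $v$. Then
$e\in W$, a contradiction. Thus $\Q$ cannot be replaced by $\Z$ in
condition~(ii) of Theorem~\ref{thMain}, even for sets.
\end{example}

\end{document}
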